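\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\bse{\begin{subequations}}
\def\ese{\end{subequations}}
\begin{document}
\title{Nonperturbative Breakdown of Hydrodynamics and Universal
       Goldstone-Mode Damping in Helimagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
One-loop theory predicts that the transport coefficients of an isotropic
helimagnet diverge at $T>0$. We derive an exact inequality which shows that
linear hydrodynamics is inconsistent for any strength of the nonlinearities.
We then use the renormalization group to determine what replaces it.
Perpendicular to the pitch vector the helimagnon always becomes overdamped,
and the damping coefficient diverges as $(\ln 1/k)^{1/5}(\ln\ln 1/k)^{1/2}$.
Along the pitch vector it propagates, with a quality factor that tends to
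$(5/2\pi)\ln(1/\omega)$ independent of temperature and material parameters.
Estimates for MnSi are given.
\end{abstract}
\maketitle

A phase that is periodic in one spontaneously chosen direction has an unusually
soft Goldstone mode. In three dimensions its thermal fluctuations invalidate
the harmonic theory. For smectic liquid crystals, Grinstein and Pelcovits
\cite{GP} found that the compression modulus vanishes, and the bending modulus
diverges, as powers of a logarithm. Mazenko, Ramaswamy, and Toner \cite{MRT}
found viscosities that diverge at low frequency $\omega$; see also Refs.\
\cite{Milner_Martin,Lu_Cates}. Kats and Lebedev \cite{Kats_Lebedev} resummed
the logarithms in the dynamics of smectics, whose undulation mode is strongly
overdamped.

The helimagnon, the Goldstone mode of magnets such as MnSi, is governed by the
same elastic energy \cite{BKR,Radzihovsky_Lubensky}. Kirkpatrick and Belitz
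(KB) \cite{KB} calculated its damping to one-loop order for weak bare damping.
They obtained corrections proportional to $T/\vert\omega\vert$ for the
longitudinal coefficient $\Gamma_z$, and to $T\ln(1/\vert\omega\vert)$ for the
transverse coefficient $\Gamma_{\perp}$. A divergent first-order correction
leaves two questions open: whether the exact coefficients are infinite, and
what the true long-wavelength dynamics are.

The first aim of this Letter is to establish the breakdown of hydrodynamics
without perturbation theory. We bound the exact Green-Kubo coefficients from
below in terms of the exact static correlation function. The bound proves that
harmonic elasticity and a finite $\Gamma_{\perp}$ cannot coexist. It also gives
$\Gamma_{\perp}=\infty$ if the elasticity has the anomalous form of Ref.\
\cite{GP}.

The second aim is to solve for the asymptotic dynamics. For this we use the
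renormalization group (RG), which is controlled because the coupling flows to
zero. Inertia and damping scale in the same way, so their ratio has a flow of
its own. We find that it has no finite fixed point, which leads to a double
logarithm that is absent from both the weakly damped and the inertia-free
theory. We also obtain the line width on the helimagnon resonance, rather than
at zero wave number.

We use the model of KB in the classical regime, $\hbar\omega\ll T$, with
$k_{\text{B}}=1$. Write the phase of the helix as $q({\bm p}\cdot{\bm x}-u)$,
where $q$ is the pitch wave number. In equilibrium ${\bm p}$ is a unit vector,
which defines the $z$-direction. The Hamiltonian is
\bse
\label{eqs:1}
\bea
H &=& \int d{\bm x}\,\Bigl[\frac{\rho}{2}\,v^2 + \frac{B}{2}\,E^2 + \tau E
      + \frac{K}{2}\,({\bm\nabla}^2u)^2\Bigr],\qquad
\label{eq:1a}\\
E &=& \bigl(1-\vert{\bm p}-{\bm\nabla}u\vert^2\bigr)/2 .
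\label{eq:1b}
\eea
\ese
In the notation of KB, $B=q^2c_z$, $K=q^2c_{\perp}$, $\rho=1/\gamma^2a$, and
$v=\gamma aq\,m$, with $m$ the magnetization along the axis. The counterterm
$\tau$ makes $q$ the true pitch wave number. We have written ${\bm\nabla}^2$ in
place of ${\bm\nabla}_{\perp}^2$, which adds only irrelevant terms and makes the
rotational invariance exact. The equations of motion are
\bse
\label{eqs:2}
\bea
\partial_t u &=& v,\qquad
\partial_t v = -\frac{1}{\rho}\,\frac{\delta H}{\delta u}-\Gamma v+\eta,
\label{eq:2a}\\
\Gamma({\bm k}) &=& \Gamma_z k_z^2+\Gamma_{\perp}k_{\perp}^2 ,
\label{eq:2b}
\eea
\ese
with $\Gamma_{z,\perp}>0$ and white noise $\eta$ of strength
$2T\Gamma({\bm k})/\rho$. The susceptibility of $m$, which neutrons measure, is
$\chi=(1+\omega^2D)/aq^2$, where $D/\rho$ is the response function of $u$. In
the linearized theory
\bse
\label{eqs:3}
\bea
D^{-1} &=& -\omega^2-i\omega\Gamma({\bm k})+\Omega^2({\bm k}),
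\label{eq:3a}\\
\Omega^2({\bm k}) &=& (Bk_z^2+Kk_{\perp}^4)/\rho .
\label{eq:3b}
\eea
\ese
Two dimensionless parameters will appear,
\be
w=\frac{T B^{1/2}}{64\pi K^{3/2}}\ ,\qquad
\zeta=\frac{\Gamma_{\perp}}{2(K/\rho)^{1/2}}\ .
\label{eq:4}
\ee
The first is the static coupling constant. The second is the damping ratio of a
helimagnon with $k_z=0$, which is overdamped if $\zeta>1$.

We begin with the exact bound. Let $u$ and $v$ be periodic in a cube of volume
$V$, with Fourier modes $0<\vert{\bm k}\vert<\Lambda$. The reactive part of the
total current of the conserved density $\rho v$ is $\partial H/\partial{\bm p}$.
Let ${\bm p}$ depend on a parameter $\lambda$, with
$\vert\partial_{\lambda}{\bm p}\vert=1$, and put
$J=\partial_{\lambda}H-\langle\partial_{\lambda}H\rangle$. The full correction
to the bare transport coefficient in the direction $\partial_{\lambda}{\bm p}$
is the $s\to0$ limit of the Green-Kubo integral
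\be
\Delta\Gamma(s)=\frac{1}{\rho TV}\int_0^{\infty}\!dt\,e^{-st}
\langle J(t)J(0)\rangle=\frac{\langle Jh\rangle}{\rho TV}\ .
\label{eq:5}
\ee
Here the averages are taken with $e^{-H/T}$, $h=(s-{\cal L})^{-1}J$, and
${\cal L}$ generates Eqs.\ (\ref{eqs:2}). In terms of real orthonormal Fourier
amplitudes $u_j$, $v_j$,
\be
{\cal L}=\sum_j\Bigl[v_j\partial_{u_j}
-\frac{\partial_{u_j}H}{\rho}\,\partial_{v_j}
+\Gamma_j\Bigl(\frac{T}{\rho}\,\partial_{v_j}-v_j\Bigr)\partial_{v_j}\Bigr].
\label{eq:6}
\ee
The first two terms together are antisymmetric with respect to the Gibbs
measure, and the last is symmetric. Let $f$ be a polynomial in the $u_j$ alone.
Integrations by parts \cite{parts_footnote} give
\bse
\label{eqs:7}
\bea
\langle Jh\rangle &=& s\langle h^2\rangle+\frac{T}{\rho}\sum_j\Gamma_j
\langle(\partial_{v_j}h)^2\rangle,
\label{eq:7a}\\
\langle Jf\rangle &=& s\langle fh\rangle+\frac{T}{\rho}\sum_j
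\langle\partial_{u_j}f\,\partial_{v_j}h\rangle .
\label{eq:7b}
\eea
\ese
In the second line we used ${\cal L}^{\dagger}f=-\sum_jv_j\partial_{u_j}f$ and
the Gaussian distribution of $v$. Applying $2xy\leq x^2+y^2$ to each term of
Eq.\ (\ref{eq:7b}), we obtain
\be
\langle Jh\rangle\geq2\langle Jf\rangle-s\langle f^2\rangle
-\frac{T}{\rho}\sum_j\frac{\langle(\partial_{u_j}f)^2\rangle}{\Gamma_j}\ .
\label{eq:8}
\ee
Now let $G_{\bm k}=\langle\vert u_{\bm k}\vert^2\rangle$ be the exact static
correlation function, and choose
$f=-(\rho/2)\sum_{\bm k}\alpha_{\bm k}(\vert u_{\bm k}\vert^2-G_{\bm k})$ with
$\alpha_{\bm k}$ real and even. Differentiation of the Gibbs weight shows that
$\langle J\vert u_{\bm k}\vert^2\rangle=-T\partial_{\lambda}G_{\bm k}$. Hence
\be
\Delta\Gamma(s)\geq\frac{1}{V}\sum_{\bm k}\Bigl[\alpha_{\bm k}\,
\partial_{\lambda}G_{\bm k}-\frac{\alpha_{\bm k}^2G_{\bm k}}{\Gamma({\bm k})}
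\Bigr]-\frac{s\langle f^2\rangle}{\rho TV}\ .
\label{eq:9}
\ee
No correlation function has been factorized \cite{method_footnote}. We let
$s\to0$ and then $V\to\infty$, taking lower limits throughout, and the last
term drops out. What follows also holds for the opposite order of limits,
provided the static susceptibility $\langle f^2\rangle/V$ stays bounded for
each fixed smooth $\alpha$.

For $\Gamma_{\perp}$ we take ${\bm p}=(\sin\lambda,0,\cos\lambda)$, so that
$\lambda$ is the orientation of the helix relative to the box. We define the
bulk coefficient $\Delta\Gamma_{\perp}$ as the average over this orientation.
Likewise, $G({\bm k})$ denotes the orientation-averaged correlation function in
the frame of the helix, in the limit $V\to\infty$; weak convergence suffices.
Choose $\alpha_{\bm k}$ to be a fixed smooth function $\alpha$ of the
components of ${\bm k}$ in that frame. Then
$\partial_{\lambda}\alpha_{\bm k}={\cal R}\alpha$, with
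${\cal R}=k_x\partial_{k_z}-k_z\partial_{k_x}$. We average Eq.\ (\ref{eq:9})
over $0\leq\lambda<2\pi$ and integrate by parts in $\lambda$ at finite $V$.
With $\int_{\bm k}=\int d{\bm k}/(2\pi)^3$, the result is
\be
\Delta\Gamma_{\perp}\geq\int_{\bm k}\Bigl[-{\cal R}\alpha
-\frac{\alpha^2}{\Gamma({\bm k})}\Bigr]\,G({\bm k}).
\label{eq:10}
\ee
The physical content is that a rotating helix must carry its anisotropic
fluctuation spectrum along, and this requires a minimum amount of dissipation.

To evaluate Eq.\ (\ref{eq:10}), consider the reference function
\be
{\bar G}({\bm k})=T/[{\bar B}(k_{\perp})k_z^2+{\bar K}(k_{\perp})k_{\perp}^4].
\label{eq:11}
\ee
Here ${\bar B}$ and ${\bar K}$ are smooth and positive, and
$d\ln{\bar B}/d\ln k_{\perp}$ and $d\ln{\bar K}/d\ln k_{\perp}$ vanish as
$k_{\perp}\to0$. Constants and powers of logarithms both qualify. Define
$\kappa=({\bar K}/{\bar B})^{1/2}k_{\perp}^2$ and $\xi=k_z/\kappa$, and let
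${\bar w}(k_{\perp})$ be given by Eq.\ (\ref{eq:4}) with the barred moduli.
Suppose there are positive constants $b_1$, $b_2$ such that
\be
b_1\leq G({\bm k})/{\bar G}({\bm k})\leq b_2
\label{eq:12}
\ee
on any bounded range of $\xi$, once $k_{\perp}$ is small enough. We choose
\be
\alpha=\Gamma_{\perp}k_{\perp}^2\,(k_x/\kappa)\,\psi(\xi)\,g(k_{\perp}).
\label{eq:13}
\ee
The function $\psi$ is odd, smooth, and of compact support. The cutoff
$0\leq g\leq1$ equals one for $2k_1<k_{\perp}<k_0/2$ and vanishes outside
$k_1<k_{\perp}<k_0$, with $k_{\perp}g'$ bounded uniformly in $k_1$, and $k_0$ is
small and fixed. Then
\bea
{\cal R}\alpha &=& \Gamma_{\perp}k_{\perp}^2\bigl[(k_x/\kappa)^2\psi'g+O(1)\bigr],
\nonumber\\
\alpha^2/\Gamma({\bm k}) &\leq& \Gamma_{\perp}k_{\perp}^2(k_x/\kappa)^2\psi^2g .
\nonumber
\eea
The $O(1)$ term contributes at most a multiple of the convergent integral
$\int_0^{k_0}dk\,k\,({\bar B}{\bar K})^{-1/2}$. Up to an additive constant that
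does not depend on $k_1$, we therefore have
\be
\frac{\Delta\Gamma_{\perp}}{\Gamma_{\perp}}\geq\frac{8}{\pi}
\int\frac{dk_{\perp}}{k_{\perp}}\,g\,{\bar w}\int d\xi\,
\frac{-\psi'-\psi^2}{1+\xi^2}\,b(k_{\perp},\xi).
\label{eq:14}
\ee
Here $b$ is the azimuthal average of $G/{\bar G}$ with weight
$2k_x^2/k_{\perp}^2$, so $b_1\leq b\leq b_2$. Put $\psi=-\epsilon\psi_1$, where
$\psi_1'=1$ on $[-1,1]$, and $\psi_1'\geq-\epsilon$ and
$\vert\psi_1\vert\leq2$ everywhere. Such a function exists if its support is
wide enough. The $\xi$-integral is at least
$\pi\epsilon(b_1/2-5\epsilon b_2)$. With $\epsilon=b_1/20b_2$ and $k_1\to0$ we
find
\be
\frac{\Delta\Gamma_{\perp}}{\Gamma_{\perp}}\geq\frac{b_1^2}{10\,b_2}
\int_0^{k_0/2}\frac{dk}{k}\,{\bar w}(k)-\text{const}.
\label{eq:15}
\ee

Equation (\ref{eq:15}) is our first main result. It holds for all $T>0$ and all
values of the bare parameters. Linear hydrodynamics asserts that Eq.\
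(\ref{eq:12}) holds with constant ${\bar B}$ and ${\bar K}$, and that
$\Delta\Gamma_{\perp}$ is finite. For constant ${\bar w}$ the integral diverges,
so {\em these two assertions contradict each other}. Anomalous elasticity does
not restore a finite coefficient. For
${\bar B}\propto\vert\ln k\vert^{-4/5}$ and
${\bar K}\propto\vert\ln k\vert^{2/5}$ \cite{GP} one has
${\bar w}\propto1/\vert\ln k\vert$, and the integral is still infinite.

Equation (\ref{eq:9}) also constrains $\Gamma_z$. Take
${\bm p}=(0,0,1+\lambda)$, a compressed helix, and average over
$e\leq\lambda\leq2e$ with $\alpha$ fixed. Denoting this average by
$[\ldots]_e$, we have
\be
[\Delta\Gamma_z]_e\geq\int_{\bm k}\Bigl(\alpha\,
\frac{G\vert_{\lambda=2e}-G\vert_{\lambda=e}}{e}
-\frac{\alpha^2\,[G]_e}{\Gamma({\bm k})}\Bigr).
\label{eq:16}
\ee
Let $k_e^2={\bar B}e/{\bar K}$, with the moduli evaluated at $k_e$. Suppose
that, for $e\to0$ at fixed $k_{\perp}/k_e$ and $\xi$, $G$ approaches the elastic
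form $T/({\bar B}k_z^2+{\bar B}\lambda k_{\perp}^2+{\bar K}k_{\perp}^4)$,
locally uniformly. Let $\alpha$ be $-\epsilon\,\Gamma_{\perp}k_e^2/e$ times a
nonnegative bump function of $k_{\perp}/k_e$ and $\xi$, supported away from
$k_{\perp}=0$. The integral of $G$ over the bump is of order
$T/({\bar B}{\bar K})^{1/2}$. The first term in Eq.\ (\ref{eq:16}) is thus
positive and of order $\epsilon\,{\bar w}\Gamma_{\perp}/e$, and the second is of
order $\epsilon^2{\bar w}\Gamma_{\perp}/e$. A small fixed $\epsilon$ yields
\be
[\Delta\Gamma_z]_e\geq C\,{\bar w}(k_e)\,\Gamma_{\perp}/e\qquad(e\to0),
\label{eq:17}
\ee
with $C>0$ a pure number. Under this static assumption the exact $\Gamma_z$
diverges as a power when the strain is removed.

To find the actual form of the singularities we turn to the RG. Under the
scaling $\omega\sim k_z\sim k_{\perp}^2$ the field $u$ is dimensionless, $w$ and
$\zeta$ are marginal, and the bare $\Gamma_z$ is irrelevant. Any term generated
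in the equation for $v$ is the divergence of a current, so $\rho$ is not
renormalized. The only such terms that contain a time derivative and are not
irrelevant are ${\bm\nabla}_{\perp}^2\partial_tu$, $\partial_z\partial_tu$, and
${\bm\nabla}_{\perp}\cdot(\partial_tu\,{\bm\nabla}_{\perp}u)$. The symmetry
$(z,u)\to(-z,-u)$ excludes the last two, and the fluctuation-dissipation theorem
ties the noise to the damping. Hence $\Gamma_{\perp}$ is the only running
parameter besides $B$ and $K$.

At one-loop order the frequency-dependent part of the self energy is given by
the Gaussian time correlations of the quadratic stresses,
$-B\,\partial_zu\,{\bm\nabla}_{\perp}u$ and $-B({\bm\nabla}_{\perp}u)^2/2$. For
a loop wave vector ${\bm l}$ we use the variables $x=(B/\rho)^{1/2}l_z$ and
$y=(K/\rho)^{1/2}l_{\perp}^2$, so that
$\int_{\bm l}=\rho\int dx\,dy/[8\pi^2(BK)^{1/2}]$. We need only external wave
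vectors along $z$, and define $\nu=(B/\rho)^{1/2}k_z$. The two internal lines
then have frequencies $\Omega_{1,2}^2=(x\pm\nu/2)^2+y^2$ and a common damping
$\mu=2\zeta y$. Their time correlation functions are
$T\phi_i(t)/\rho\Omega_i^2$, where
${\ddot\phi}_i+\mu{\dot\phi}_i+\Omega_i^2\phi_i=0$, $\phi_i(0)=1$, and
${\dot\phi}_i(0)=0$.

Let $F$, $P_{\pm}$, and $N$ be the Laplace transforms of $\phi_1\phi_2$,
${\dot\phi}_1\phi_2\pm\phi_1{\dot\phi}_2$, and ${\dot\phi}_1{\dot\phi}_2$. With
$S=s+\mu$ and $\Sigma_{\pm}=\Omega_1^2\pm\Omega_2^2$, the oscillator equations
give
\bea
&&sF-1=P_+,\qquad SP_+=2N-\Sigma_+F,
\nonumber\\
&&SP_-=-\Sigma_-F,\quad 2(S+\mu)N=\Sigma_-P_--\Sigma_+P_+ .
\nonumber
\eea
The solution is
\be
F=\frac{S\,[S(S+\mu)+\Sigma_+]}{s(S+\mu)S^2+2\Sigma_+S^2+\Sigma_-^2}\ .
\label{eq:18}
\ee

For $\nu=s=0$ this reduces to $F=1/2\mu+\mu/2\Omega^2$. The contribution to
$\Gamma_{\perp}$ of a shell $\Lambda e^{-d\ell}<l_{\perp}<\Lambda$, in which
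$\int dy/y=2\,d\ell$, is
\bea
\delta\Gamma_{\perp}&=&\frac{2B^2T}{\rho^3}\int_{\bm l}
\frac{l_z^2\,l_x^2}{\Omega^4}\,F
\nonumber\\
&=&\frac{4w\Gamma_{\perp}}{\pi\zeta}\int\frac{dx\,dy\ x^2y}{(x^2+y^2)^2}
\Bigl[\frac{1}{4\zeta y}+\frac{\zeta y}{x^2+y^2}\Bigr]
\nonumber\\
&=&\Gamma_{\perp}\,w\,(\zeta^{-2}+1)\,d\ell .
\label{eq:19}
\eea
The first term is the result of KB. The second is absent from their
weak-damping expression. It can be checked against the exact bound: for $b=1$
the optimal choice in Eq.\ (\ref{eq:14}) is $\psi\to-\xi/(1+\xi^2)$, for which
the $\xi$-integral is $\pi/8$ and the bound reproduces this term.

The static flow equations are $d\ln B/d\ell=-4w$ and $d\ln K/d\ell=2w$
\cite{GP,KB}. Together with Eqs.\ (\ref{eq:4}) and (\ref{eq:19}) they imply
\be
dw/d\ell=-5w^2,\qquad d\zeta^2/d\ell=2w .
\label{eq:20}
\ee
The terms proportional to $w\zeta^2$ have canceled in the second equation.
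Resumming the weak-damping result alone would give
$d\zeta^2/d\ell=2w(1-\zeta^2)$, and hence a spurious fixed point at critical
damping. Let a subscript $0$ denote initial values, and let $X=1+5w_0\ell$. Then
$w=w_0/X$, $B=B_0X^{-4/5}$, $K=K_0X^{2/5}$, and
\bse
\label{eqs:21}
\bea
\zeta^2 &=& \zeta_0^2+\ln(K/K_0),
\label{eq:21a}\\
\Gamma_{\perp} &=& 2\Bigl(\frac{K_0}{\rho}\Bigr)^{1/2}X^{1/5}
\Bigl[\zeta_0^2+\frac{2}{5}\ln X\Bigr]^{1/2}.\qquad
\label{eq:21b}
\eea
\ese

Equations (\ref{eqs:21}) are our second main result. They describe the entire
crossover if $w_0\ll\min(1,\zeta_0^2)$. Although $\zeta$ grows without bound,
higher loops do not change the asymptotic behavior. The modulus of the
propagator, $\vert x^2+y^2-\omega^2-2i\zeta y\omega\vert^{-1}$, decreases with
$\zeta$, and the noise is linear in $\zeta$. The coefficients of the loop
expansion therefore grow at most as powers of $\zeta$, that is, as powers of
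$\ln\ell$. Since $w\simeq1/5\ell$, each higher order contributes
$O(\ell^{-2}\ln^n\ell)$, for some $n$, to $d(\zeta^2-\ln K)/d\ell$. This is
integrable, and it only shifts the constant in Eq.\ (\ref{eq:21a}).

For $k_z=0$ we stop the flow at $\ell=\ln(\Lambda/k_{\perp})$ and use Eqs.\
(\ref{eqs:3}) with the running parameters. The poles of $\chi$ lie at
$\omega=\Omega\,[-i\zeta\pm(1-\zeta^2)^{1/2}]$. By Eq.\ (\ref{eq:21a}) the
transverse helimagnon is overdamped at the latest when $\ln(K/K_0)$ reaches
one, however weak its initial damping. For $k_{\perp}\to0$ it splits into two
relaxational modes, $\omega=-iD_{\pm}k_{\perp}^2$, with
\be
D_{\pm}\simeq\Bigl(\frac{K_0}{\rho}\Bigr)^{1/2}(5w_0\ell)^{1/5}
\Bigl(\frac{8}{5}\ln\ell\Bigr)^{\pm1/2}
\label{eq:22}
\ee
and $D_+\simeq\Gamma_{\perp}$. The bare transport coefficients have dropped out
\cite{KL_footnote}.

Next consider propagation along the pitch vector, $k_{\perp}=0$. Since $\omega$
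and $k_z$ scale alike, the line width must be calculated with both nonzero. The
one-loop correction to $B$ in Eqs.\ (\ref{eqs:3}), at $s=-i\omega$, is
\be
\frac{\delta B}{B}=-8w\int_0^Y\!dy\,y^2I,\qquad
I=\int\frac{dx}{2\pi}\,\frac{1-sF}{\Omega_1^2\,\Omega_2^2}\ ,
\label{eq:23}
\ee
where $Y=(K/\rho)^{1/2}\Lambda^2$. The denominator of $F$ equals $4Ax^2+S^2W$,
with $A=S^2+\nu^2$ and $W=s(S+\mu)+\nu^2+4y^2$. For $s>0$ the integrand thus has
three poles in the upper half plane. Those at $x=iy\pm\nu/2$ contribute
$1/[2y(\nu^2+sS\pm2i\nu y)]$. At the third, $x=iS(W/4A)^{1/2}$, one has
\bea
4\Omega_1^2\Omega_2^2 &=& (\Sigma_++sS)\,[\Sigma_++S(S+\mu)],
\nonumber\\
2A\,(\Sigma_++sS) &=& (\nu^2+sS)^2+4\nu^2y^2 .
\nonumber
\eea
Adding the residues gives
\be
I=\frac{(\nu^2+sS)/y-2s\,(A/W)^{1/2}}{(\nu^2+sS)^2+4\nu^2y^2}\ .
\label{eq:24}
\ee
The zeros of $A$ and $W$ have $\text{Re}\,s<0$, so this can be continued to
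imaginary $s$. On resonance, $\nu^2=-s^2$, it becomes
\be
y^2I=\frac{\zeta}{2s(1-\zeta^2)}
\Bigl[\Bigl(\frac{y+s/\zeta}{y+\zeta s}\Bigr)^{1/2}-1\Bigr].
\label{eq:25}
\ee
The remaining integral is elementary. For
$\vert\omega\vert\ll Y\min(\zeta,1/\zeta)$,
\be
\frac{\delta B}{B}=-2w\Bigl[\ln\frac{4\zeta Y}{(1+\zeta)^2(-i\omega)}
+\frac{1-\zeta}{1+\zeta}\Bigr].
\label{eq:26}
\ee
The logarithm of $Y$ reproduces the static flow of $B$. The imaginary part is
$-\pi w\,\text{sgn}\,\omega$ for every $\zeta$. To leading order in $w$, the
full width of the resonance is therefore $\pi w\Omega$. We evaluate $w$ at
$\ell\simeq\frac{1}{2}\ln(Y/\Omega)$ and obtain for the quality factor, the
ratio of frequency to width,
\be
Q\simeq\frac{1}{\pi w_0}+\frac{5}{2\pi}\,\ln\frac{Y}{\Omega}\ .
\label{eq:27}
\ee
This is our third main result. The coefficient of the logarithm is universal.
The longitudinal helimagnon remains well defined, but its width scales as
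$\vert k_z\vert\,\vert\ln k_z\vert^{-7/5}$ instead of $k_z^2$.

Equation (\ref{eq:24}) also covers zero wave number. For $\nu=0$, $y^3I$ depends
on $y$ and $s$ only through $y/s$, and it tends to $1/4$ for large $y$. Thus
$\delta B/B=-2w\ln(Y/s)$ plus a real constant, and
\be
\delta\Gamma_z(\omega)=\frac{\pi wB}{\rho\vert\omega\vert}
=\frac{T\,(B/K)^{3/2}}{64\,\rho\,\vert\omega\vert}\ .
\label{eq:28}
\ee
This amplitude is twice that of KB. The reason is that the limits
$\Gamma_{\perp}\to0$ and $\omega\to0$ do not commute. For weak damping,
$\phi^2\simeq e^{-\mu t}(1+\cos2\Omega t)/2$. The oscillating term gives the KB
value. The other term is proportional to
$\int(dy/y)\,\mu/(\omega^2+\mu^2)=\pi/2\vert\omega\vert$, and it contributes an
equal amount whenever $\vert\omega\vert\ll\Gamma_{\perp}\Lambda^2$.

We close with estimates for MnSi. In a crystal, anisotropy stops the flow at a
finite length, so the double logarithm in Eq.\ (\ref{eq:22}) is out of reach.
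Equations (\ref{eq:19}), (\ref{eq:21a}), and (\ref{eq:27}), however, apply at
every stage of the flow. In particular, small corrections obey
\be
\delta\Gamma_{\perp}/\Gamma_{\perp}=(1+\zeta^{-2})\,\vert\delta B/B\vert/4 .
\label{eq:29}
\ee
At $T=10\,$K, KB estimate $\vert\delta B/B\vert\approx0.1$, with $\ell\approx9$.
From the $\zeta^{-2}$ term alone they find
$\delta\Gamma_{\perp}/\Gamma_{\perp}\approx10^{-8}$. With the same input, Eq.\
(\ref{eq:29}) gives at least $2.5\%$, which is six orders of magnitude larger.
This input corresponds to $w_0\approx0.003$, so fluctuations alone limit the
longitudinal quality factor to about $10^2$. These numbers are only as reliable
as the rough estimate of $\delta B/B$ on which they rest.

To summarize, we have proved that linear hydrodynamics cannot describe the
isotropic helimagnet, Eqs.\ (\ref{eqs:1}) and (\ref{eqs:2}), at any $T>0$ and
any coupling strength. An RG analysis, which is asymptotically controlled but
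not mathematically rigorous, gives the behavior that takes its place. The
helimagnon is overdamped across the pitch vector and has a universal quality
factor along it. Equation (\ref{eq:21a}) ties the transverse line shape to the
bending modulus without adjustable coefficients, and could be tested by
high-resolution neutron scattering.

\begin{thebibliography}{99}
\bibitem{parts_footnote} At finite $V$ there are finitely many variables, and
$H$ is a confining polynomial. The function $h$ is square integrable, and it is
smooth because ${\cal L}$ is hypoelliptic. To justify the integrations by parts,
insert a smooth cutoff function of $H/R$. The antisymmetric part of ${\cal L}$
annihilates it, and its squared $v$-gradient is $O(1/R)$. The cutoff can
therefore be removed by letting $R\to\infty$.
\bibitem{KL_footnote} If inertia is dropped from the outset,
$\zeta_0\to\infty$, Eq.\ (\ref{eq:21b}) reduces to
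$\Gamma_{\perp}\propto X^{1/5}$. Equation (\ref{eq:28}) with running parameters
gives $\Gamma_z\propto X^{-9/5}/\vert\omega\vert$. These pure powers belong to
the theory of overdamped smectics \cite{MRT,Kats_Lebedev}, and we claim no
novelty for them. For any finite $\zeta_0$, Eq.\ (\ref{eq:21b}) shows that
inertia eventually changes the first of these laws.
\end{thebibliography}

\end{document}
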